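\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\begin{center}
{\Large\bf Model Selection versus Model Averaging:\\[4pt]
A Short Proof of the Phase Transition\\[4pt] for Nested Linear Models}

\vskip 4mm
Claude. Autonomous unpublished manuscript
\end{center}

\vskip 3mm
\centerline{\small ABSTRACT}
For nested linear models, \citet{xu2022} proved that the advantage of model averaging (MA) over model selection (MS) has a phase transition. Given enough candidate models, the oracle MA removes a nonvanishing fraction of the oracle MS risk when the importance of the predictors decays slowly, and a vanishing fraction when it decays fast. This paper gives a short proof, in which both halves come from one change of variables, $x\mapsto kx$. Under fast decay, it compares the two oracle risks directly. Under slow decay, it bounds the squared bias in terms of itself. Non-orthogonal designs, grouped predictors, heteroscedastic and autocorrelated errors, zero coefficients, and truncated lists of candidates are all retained. The comparisons of different weight sets follow in a few more lines.

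\vskip 3mm\noindent
{\it Some key words:} Dilation, model averaging, model selection, oracle risk, weight set.

\section{Introduction}

Given several regression models, model selection (MS) keeps one of the fitted models, whereas model averaging (MA) takes a weighted mean of them. Each approach has an optimality theory. For MS, \citet{li1987} showed that Mallows' $C_p$ and cross-validation asymptotically match the best candidate. For MA, \citet{hansen2007}, \citet{wan2010}, and \citet{ando2014} obtained analogous results with weights in a discrete set, the simplex, and the hypercube, respectively. These results measure MS and MA against different oracles, so a comparison of the two approaches requires a comparison of the oracles.

\citet{peng2022} made this comparison for orthonormal series with independent homoscedastic errors. They found that MA gains substantially when the coefficients decay slowly and negligibly when they decay fast. \citet{xu2022} extended this phase transition to general nested linear models in their main result, Theorem~4. Their proof distinguishes whether the candidate list contains the globally best model. For slow decay, it cuts the bias into geometrically growing blocks. For fast decay, it splits the indices into four ranges around the best model and passes to the limit in two auxiliary parameters.

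Recently, \citet{cui2026} showed that the gain is substantial exactly when the coefficients near the noise level carry a nonvanishing share of the MS risk. Their criterion needs no decay condition, but it is stated for independent homoscedastic errors, one predictor per step, and the complete nested list. To deduce the phase transition from it, one must still estimate that share from the decay conditions.

The present paper goes from the decay conditions to the risks directly. The theorems below are those of \citet{xu2022}, with their numbering. Our contribution is the proof, which has two features.
\begin{description}
\item[(i)] Under fast decay, the MS cost of the $\fl{km}$th group is at most $k$ times the MA cost of the $m$th group, for every $k>1$ and all large $m$. Summing this inequality proves the result. There is no need to locate the best model or the groups near the noise level.
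\item[(ii)] The lemma that performs this summation also bounds the bias under slow decay. It is applied at one index, about half the index of the best candidate, and the same index gives the lower bound on the gain. No decomposition of the bias into blocks and no case distinction on the length of the candidate list is needed.
\end{description}

Several ingredients are borrowed. The risk formulas in terms of cumulative weights appear in \citet{peng2022} and \citet{xu2022}; see also \citet{hansen2014}. We derive them again for completeness. The two costs in (i) are the ideal projection and shrinkage risks of \citet{donoho1994}. As in \citet{xu2022}, we bound the gain from below using groups that precede the best model, and we treat discrete weights by rounding. The summation lemma uses the substitution behind Ermakov's convergence test \citep[see][]{bromwich1991}.

Section~2 describes the model and the questions. Section~3 states the comparison of MS and MA and the summation lemma. Section~4 treats other weight sets, Section~5 gives two examples, and Section~6 concludes. The proofs are in the Appendix and rely on no outside result.

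\section{Model Setting and Questions}

Let
\[
\bm y=\bm\mu+\bm\varepsilon,\qquad \bm\mu=\mathbf X\bm\beta,\qquad E(\bm\varepsilon)=\bm 0,\qquad \mathrm{Cov}(\bm\varepsilon)=\bm\Omega,
\]
where $\mathbf X$ is a nonrandom $n\times p_n$ matrix of full column rank and $\bm\Omega$ is positive definite. Fix integers $0=\nu_0<\nu_1<\cdots<\nu_{q_n}=p_n$. Let $\mathbf P_m$ be the orthogonal projection onto the span of the first $\nu_m$ columns of $\mathbf X$, with $\mathbf P_0=\bm0$. The candidates are the first $M_n$ models, where $2\le M_n\le q_n$. The risks of the $m$th model and of a weight vector $\bm w\in\mathbb R^{M_n}$ are
\[
R_n(m)=E\|\mathbf P_m\bm y-\bm\mu\|^2\quad\text{and}\quad
R_n(\bm w)=E\Bigl\|\sum_{m=1}^{M_n}w_m\mathbf P_m\bm y-\bm\mu\Bigr\|^2 .
\]
Write $m_n^*$ and $m_n^{**}$ for the smallest minimizers of $R_n(m)$ over $1\le m\le M_n$ and over $1\le m\le q_n$, respectively. For a fixed positive integer $N$, consider the weight sets
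\[
\mathcal Q_n=[0,1]^{M_n},\quad
\mathcal W_n=\Bigl\{\bm w\in\mathcal Q_n:\sum_m w_m=1\Bigr\},\quad
\mathcal W_n(N)=\{\bm w\in\mathcal W_n:N\bm w\in\mathbb Z^{M_n}\},
\]
and let $\tilde{\bm w}_n^*$, $\bm w_n^*$, and $\bm w_{n,N}^*$ minimize $R_n(\bm w)$ over them, in this order. The oracle gain of MA is $\Delta_n=R_n(m_n^*)-R_n(\bm w_n^*)$. \citet{xu2022} asked four questions.
\begin{itemize}
\item[Q1.] Can averaging improve the order of the oracle risk?
\item[Q2.] When is $\Delta_n$ a nonvanishing fraction of $R_n(m_n^*)$?
\item[Q3.] How much is gained by enlarging $\mathcal W_n$ to $\mathcal Q_n$?
\item[Q4.] How much is lost by reducing $\mathcal W_n$ to $\mathcal W_n(N)$?
\end{itemize}
Limits are taken as $n\to\infty$. We write $x_n\asymp y_n$ if $x_n/y_n$ is eventually bounded away from $0$ and $\infty$, and $x_n\sim y_n$ if $x_n/y_n\to1$.

\section{Comparisons of MS and MA}

\subsection{Grouped Variable Importance and Assumptions}

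For $1\le m\le q_n$, put
\[
\mathbf D_m=\mathbf P_m-\mathbf P_{m-1},\qquad v_m=\mathrm{tr}(\mathbf D_m\bm\Omega),\qquad
t_m=n\theta_{n,m}=\frac{\|\mathbf D_m\bm\mu\|^2}{v_m}.
\]
Here $\theta_{n,m}$ is the grouped variable importance of \citet{xu2022}, and $t_m$ is the signal-to-noise ratio of the $m$th group. We suppress the dependence of $v_m$ and $t_m$ on $n$, and set $t_m=0$ for $m>q_n$. Let $d_n$ be the last index with $t_m>0$. The $\mathbf D_m$ are mutually orthogonal projections and $\bm\mu=\sum_m\mathbf D_m\bm\mu$, so
\begin{equation}\label{eq:Rm}
R_n(m)=\sum_{j\le m}v_j+\sum_{m<j\le d_n}v_jt_j .
\end{equation}
The assumptions of \citet{xu2022} are as follows. We list the first only to preserve the numbering.
\begin{description}
\item[Assumption 1.] $\|\bm\mu\|^2=O(n)$.
\item[Assumption 2.] The eigenvalues of $\bm\Omega$ lie in a fixed interval $[c_1,c_2]\subset(0,\infty)$.
\item[Assumption 3.] For large $n$, $\theta_{n,1}\ge\theta_{n,2}\ge\cdots\ge\theta_{n,q_n}$.
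\item[Assumption 4.] For some constant $V$ and large $n$, $\nu_m-\nu_{m-1}\le V$ for all $m\le d_n$.
\item[Assumption 5.] Each fixed $m$ has a constant $\bar\theta_m>0$ such that $\theta_{n,m}\ge\bar\theta_m$ for all large $n$ with $d_n\ge m$.
\item[Assumption 6.] For large $n$, the sequence $R_n(1),\ldots,R_n(d_n)$ falls and then rises.
\end{description}
By \eqref{eq:Rm}, $R_n(m)-R_n(m-1)=v_m(1-t_m)$. Hence Assumptions 3 and 6 give, for large $n$,
\begin{equation}\label{eq:cut}
t_m>1\iff m\le m_n^{**},\qquad t_{d_n}\le1,\qquad m_n^*=\min\{M_n,m_n^{**}\}.
\end{equation}
Since $\mathbf D_m$ has rank $\nu_m-\nu_{m-1}$, Assumptions 2 and 4 give
\begin{equation}\label{eq:v}
c_1\le v_m\le C:=c_2V\qquad\text{for }m\le d_n.
\end{equation}

The answer to Q2 depends on the length of the candidate list and on the decay of $\theta_{n,m}$.
\begin{description}
\item[Condition M1] (Short list). $M_n/m_n^{**}\to0$.
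\item[Condition M2] (Long list). $\liminf_n M_n/m_n^{**}>0$.
\item[Condition A1] (Slow decay). For some $k>1$ and $0<\delta\le\eta<1/k$, every integer sequence $l_n\to\infty$ eventually satisfies $\delta\le\theta_{n,\fl{kl_n}}/\theta_{n,l_n}\le\eta$.
\item[Condition A2] (Fast decay). $\theta_{n,\fl{kl_n}}/\theta_{n,l_n}\to0$ whenever $k>1$ and the integers $l_n$ tend to infinity.
\end{description}

\begin{rem}[\textbf{The form in which A1 and A2 are used}]\label{rem:form}
The sequence $\theta_{n,1},\ldots,\theta_{n,d_n}$ is finite, so the ratios need a convention at its end, which \citet{xu2022} leave implicit. We allow every non-increasing continuation: the conditions are required only for $l_n\le d_n$, and a numerator with index beyond $d_n$ may be assigned any value in $[0,\theta_{n,d_n}]$. This convention does not affect $t_m$, which is zero for $m>d_n$. Condition A1 then gives an integer $L$ such that
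\begin{equation}\label{eq:A1}
t_{\fl{km}}\le\eta t_m\quad\text{and}\quad
\delta\max\{1,t_m\}\le\max\{1,t_{\fl{km}}\}\qquad\text{for all }m,n\ge L.
\end{equation}
Condition A2 gives, for each $k>1$, an integer $L$ such that
\begin{equation}\label{eq:A2}
t_{\fl{km}}\le(k-1)t_m\qquad\text{for all }m,n\ge L.
\end{equation}
Indeed, the bounds on the ratios hold uniformly for large $n$ and large $m\le d_n$, since otherwise the exceptions could be placed in a sequence $l_n\to\infty$. This settles the case $\fl{km}\le d_n$. If $\fl{km}>d_n$, then $t_{\fl{km}}=0$, and A1 gives $\delta t_m\le t_{d_n}\le1$. The proofs use A1 and A2 only through \eqref{eq:A1} and \eqref{eq:A2}. Example 5.2 shows that some convention is necessary.
\end{rem}

\subsection{A Comparison of the Oracle Risks}

The first three results are immediate from the risk formulas in Appendix A.1.

\begin{theorem}[\textbf{Question Q1}]\label{th:half}
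Under Assumption 3, $\frac12R_n(m_n^*)\le R_n(\bm w_n^*)\le R_n(m_n^*)$ for large $n$.
\end{theorem}

\begin{theorem}\label{th:div}
Under Assumptions 2--6, each of $m_n^{**}$, $R_n(m_n^*)$, and $R_n(\bm w_n^*)$ tends to infinity.
\end{theorem}

\begin{theorem}[\textbf{Question Q2 for a short list}]\label{th:short}
Assumptions 2--6 and Condition M1 imply $\Delta_n=o\{R_n(m_n^*)\}$.
\end{theorem}

The main theorem is the phase transition.

\begin{theorem}[\textbf{Question Q2 for a long list}]\label{th:main}
Let Assumptions 2--6 and Condition M2 hold.
\begin{itemize}
\item[(i)] Condition A1 implies $\Delta_n\asymp R_n(m_n^*)$.
\item[(ii)] Condition A2 implies $\Delta_n=o\{R_n(m_n^*)\}$.
\end{itemize}
\end{theorem}

Both parts rest on the following lemma.

\begin{lemma}[\textbf{Dilation}]\label{lem:dil}
Let $f_1\ge f_2\ge\cdots\ge0$, let $k>1$, and let $l$ be a positive integer. If $f_{\fl{km}}\le g_m$ for all $m\ge l$, then
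\[
\sum_{m\ge l}f_m\le(k-1)\,l f_l+k\sum_{m\ge l}g_m .
\]
\end{lemma}

To see its role, define
\begin{equation}\label{eq:ab}
a_m=\min\{1,t_m\}\quad\text{and}\quad b_m=\frac{t_m}{1+t_m},\qquad\text{so that}\quad \frac{a_m}2\le b_m\le a_m .
\end{equation}
In units of $v_m$, these are the costs of the $m$th group to the oracle MS and the oracle MA, for $2\le m\le M_n$. Under fast decay, we take $(f,g)=(a,kb)$ and find that the two total costs differ by at most a factor $k^2$ and an additive constant. Under slow decay, we take $(f,g)=(t,\eta t)$. The same sum then appears on both sides, and $k\eta<1$ lets us solve for it.

\section{Comparisons of Different Weight Sets}

The same formulas answer Q3 and Q4. Write $\Delta_{n,N}=R_n(\bm w_{n,N}^*)-R_n(\bm w_n^*)$, so that $\Delta_{n,1}=\Delta_n$.

\begin{theorem}[\textbf{Question Q3}]\label{th:cube}
Under Assumptions 2--6, $R_n(\tilde{\bm w}_n^*)\sim R_n(\bm w_n^*)$.
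\end{theorem}

\begin{theorem}[\textbf{Question Q4}]\label{th:grid}
Let Assumptions 2--6 hold.
\begin{itemize}
\item[(i)] For large $n$, $\Delta_{n,N}\le R_n(m_n^*)/(2N)$.
\item[(ii)] Conditions M2 and A1 imply $\Delta_{n,N}\asymp R_n(\bm w_n^*)$.
\item[(iii)] Condition M1, or M2 together with A2, implies $\Delta_{n,N}=o\{R_n(\bm w_n^*)\}$.
\end{itemize}
\end{theorem}

\section{Two Examples}

In both examples, $\mathbf X^\top\mathbf X=n\mathbf I$, $\bm\Omega=\mathbf I$, $\nu_m=m$, and $M_n=d_n=q_n$. Thus $v_m=1$ and $\theta_{n,m}=\beta_m^2$.

\medskip\noindent
\textbf{Example 5.1 (The size of the constants).} Let $\beta_m=1/m$ and $q_n=n-1$. Then $m_n^*\sim\sqrt n$, and A1 holds with $k=2$ and $\delta=\eta=1/4$. For $l=\fl{m_n^*/2}$ we have $t_l\to4$, so the bounds \eqref{eq:gain} and \eqref{eq:risk} below give $\liminf_n\Delta_n/R_n(m_n^*)\ge1/45$. The constants in the proof are therefore explicit, but they are not sharp. Riemann sums give $R_n(m_n^*)\sim2\sqrt n$ and $R_n(\bm w_n^*)\sim\pi\sqrt n/2$, so the limit is $1-\pi/4$.

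\medskip\noindent
\textbf{Example 5.2 (The end of the sequence).} Let $d_n$ be odd, with $d_n\to\infty$ and $d_n^2/n\to0$. Put $\theta_{n,m}=m^{-2}$ for $m<d_n$ and $\theta_{n,d_n}=1/(2n)$. Assumptions 1--6 and M2 hold, and $\theta_{n,2m}/\theta_{n,m}=1/4$ whenever $2m\le d_n$. Yet \eqref{eq:gap} gives $\Delta_n\le d_n^3/n+1=o(d_n)$, while $R_n(m_n^*)\ge d_n-1$. So one cannot read A1 by simply discarding all ratios that pass $d_n$. The proof of \citet{xu2022} applies the lower bound in A1 at the first $m$ with $\fl{km}>m_n^{**}$, which excludes this example. The second inequality in \eqref{eq:A1} asks for nothing beyond that index, because for larger $m$ it follows by monotonicity.

\section{Conclusion}

The decay conditions of \citet{peng2022} and \citet{xu2022} describe how the importance sequence changes when its index is multiplied by a constant. Making that substitution in the risk sums proves both halves of the phase transition. The design, the grouping, and the error covariance affect the argument only through $t_m$ and the bounds \eqref{eq:v}. The argument does need the ordering in Assumption 3. For unordered coefficients with homoscedastic errors, see \citet{cui2026}.

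\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Throughout, $n$ is large. Since $t_m=a_m=b_m=0$ for $m>d_n$, the bounds \eqref{eq:v} cover every nonzero term to which they are applied.

\subsection*{A.1\quad Risk Formulas and Proofs of Theorems \ref{th:half}--\ref{th:short}}

For $\bm w\in\mathbb R^{M_n}$, let $\gamma_m=\sum_{j=m}^{M_n}w_j$, which is zero for $m>M_n$. The error of the averaged estimator is $\sum_m\mathbf D_m\{\gamma_m\bm\varepsilon-(1-\gamma_m)\bm\mu\}$. By orthogonality,
\begin{equation}\label{eq:Rw}
R_n(\bm w)=\sum_{m=1}^{q_n}v_m\bigl\{\gamma_m^2+(1-\gamma_m)^2t_m\bigr\}
=\sum_{m=1}^{q_n}v_m\bigl\{b_m+(1+t_m)(\gamma_m-b_m)^2\bigr\}.
\end{equation}
The set $\mathcal W_n$ corresponds to $1=\gamma_1\ge\cdots\ge\gamma_{M_n}\ge0$, and MS adds the constraint $\gamma_m\in\{0,1\}$. The expression in braces has minimum $b_m$ over $\mathbb R$, attained at $\gamma_m=b_m$. Its minimum over $\{0,1\}$ is $a_m$, attained at $\gamma_m=\mathbf 1\{t_m>1\}$. By Assumption 3, both choices are non-increasing in $m$, so both are feasible for $2\le m\le M_n$. The remaining terms are the same for MS and MA. Therefore
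\begin{equation}\label{eq:gap}
\Delta_n=\sum_{m=2}^{M_n}v_m(a_m-b_m)\qquad\text{and}\qquad R_n(m_n^*)\ge\sum_{m=1}^{q_n}v_ma_m .
\end{equation}
Since $0\le a_m-b_m\le a_m/2$, Theorem \ref{th:half} follows.

Under Assumptions 2--6, \eqref{eq:cut} and \eqref{eq:v} turn the second formula into
\begin{equation}\label{eq:low}
R_n(m_n^*)\ge c_1\sum_{m\ge1}a_m\ge c_1m_n^{**}.
\end{equation}
For fixed $m$, Assumption 5 gives $t_{\min\{m,d_n\}}\to\infty$. As $t_{d_n}\le1$, we eventually have $m<d_n$ and $t_m>1$. Thus $m_n^{**}\to\infty$, and \eqref{eq:low} and Theorem \ref{th:half} give the rest of Theorem \ref{th:div}. Theorem \ref{th:short} follows from $\Delta_n\le CM_n$ and \eqref{eq:low}.\qed

\subsection*{A.2\quad Proof of Lemma \ref{lem:dil}}

Write the sum as $\int_l^\infty f_{\fl x}\,dx$ and rescale the part beyond $kl$:
\[
\sum_{m\ge l}f_m=\int_l^{kl}f_{\fl x}\,dx+k\int_l^\infty f_{\fl{kx}}\,dx .
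\]
In the first integral, $f_{\fl x}\le f_l$. In the second, $f_{\fl{kx}}\le f_{\fl{k\fl x}}\le g_{\fl x}$.\qed

\subsection*{A.3\quad Proof of Theorem \ref{th:main}}

\underline{(i) Slow decay}. Choose integers $l=l_n$ with $2l\le m_n^*$ and $l\asymp m_n^{**}$. By M2 and Theorem \ref{th:div}, $l=\fl{m_n^*/2}$ will do.

We first note that $t_l=O(1)$. Since $l\to\infty$, we have $l\ge L$ and $\fl{km}\ge\sqrt k\,m$ for all $m\ge l$. Hence a fixed number $j$ of steps $m\mapsto\fl{km}$ takes $l$ beyond $m_n^{**}$, where $t_m\le1$. The second inequality in \eqref{eq:A1} then gives $t_l\le\delta^{-j}$.

For $l<m\le2l$ we have $m\le M_n$ and $a_m=1$. So \eqref{eq:gap} gives
\begin{equation}\label{eq:gain}
\Delta_n\ge\sum_{m=l+1}^{2l}\frac{v_m}{1+t_m}\ge\frac{c_1l}{1+t_l}.
\end{equation}
Lemma \ref{lem:dil} with $(f,g)=(t,\eta t)$ gives $(1-k\eta)\sum_{m\ge l}t_m\le(k-1)lt_l$, the sum being finite. So \eqref{eq:Rm} gives
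\begin{equation}\label{eq:risk}
R_n(m_n^*)\le R_n(l)\le Cl\Bigl\{1+\frac{(k-1)t_l}{1-k\eta}\Bigr\}.
\end{equation}
As $t_l=O(1)$ and $\Delta_n\le R_n(m_n^*)$, both $\Delta_n$ and $R_n(m_n^*)$ are of order $l$.

\medskip\noindent
\underline{(ii) Fast decay}. Fix $k>1$ and take $L$ from \eqref{eq:A2}. The minimum of two numbers is at most any weighted mean of them, so for $m\ge L$,
\[
a_{\fl{km}}\le\min\{1,(k-1)t_m\}\le\frac{t_m\cdot1+1\cdot(k-1)t_m}{t_m+1}=kb_m .
\]
Lemma \ref{lem:dil} with $(f,g)=(a,kb)$ and $l=L$, together with $a_m\le1$, gives
\[
\sum_{m\ge1}a_m\le kL+k^2\sum_{m\ge1}b_m .
\]
By \eqref{eq:gap}, $b_m\le a_m$, and \eqref{eq:low},
\[
\Delta_n\le C\sum_{m\ge1}(a_m-b_m)\le CkL+\frac{C(k^2-1)}{c_1}R_n(m_n^*).
\]
Divide by $R_n(m_n^*)$, which tends to infinity. Letting $n\to\infty$ and then $k\downarrow1$ gives $\Delta_n/R_n(m_n^*)\to0$.\qed

\subsection*{A.4\quad Proof of Theorem \ref{th:cube}}

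The vector $\bm w_n^*$ minimizes every term of \eqref{eq:Rw} with $m\ge2$ over all of $\mathbb R^{M_n}$, and its first term is $v_1$. Hence $0\le R_n(\bm w_n^*)-R_n(\tilde{\bm w}_n^*)\le v_1\le C$, while $R_n(\bm w_n^*)\to\infty$.\qed

\subsection*{A.5\quad Proof of Theorem \ref{th:grid}}

The set $\mathcal W_n(N)$ adds the constraint $\gamma_m\in\{0,1/N,\ldots,1\}$. Let $e_m$ be the distance from $b_m$ to this grid. Rounding to the nearest grid point, with ties rounded up, preserves monotonicity. So \eqref{eq:Rw} gives
\begin{equation}\label{eq:gapN}
\Delta_{n,N}=\sum_{m=2}^{M_n}v_m(1+t_m)e_m^2 .
\end{equation}
We have $e_m\le1/(2N)$ and $e_m\le\min\{b_m,1-b_m\}=a_m/(1+t_m)$. Thus the $m$th term is at most $v_ma_m/(2N)$, and (i) follows from \eqref{eq:gap}. Part (iii) follows from $0\le\Delta_{n,N}\le\Delta_n$ and Theorems \ref{th:half}, \ref{th:short}, and \ref{th:main}(ii).

For (ii), fix a positive integer $i$ with $\eta^{-i}\ge2N$, and take $l=\fl{m_n^*/(2k^i)}$ in the proof of Theorem \ref{th:main}(i). That proof gives $t_l=O(1)$ and $R_n(m_n^*)=O(l)$. Starting from $2l$, $i$ steps $m\mapsto\fl{km}$ end at an index no larger than $m_n^*$, where $t_m>1$. The first inequality in \eqref{eq:A1} therefore gives $t_{2l}>\eta^{-i}\ge2N$. For $l<m\le2l$, it follows that $1-b_m<1/(2N)$, so $e_m=1-b_m=1/(1+t_m)$. By \eqref{eq:gapN}, $\Delta_{n,N}\ge c_1l/(1+t_l)$. Together with (i) and Theorem \ref{th:half}, this yields $\Delta_{n,N}\asymp R_n(m_n^*)\asymp R_n(\bm w_n^*)$.\qed

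\end{document}
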